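\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Alt}{\operatorname{Alt}}

\numberwithin{equation}{section}

\begin{document}
\title{On the Diophantine problem in finitely generated amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a two-generator elementary amenable group which is not virtually abelian and has decidable Diophantine problem. The group is residually finite, and the solutions of any finite system of equations over it are dense among the solutions in its profinite completion. Systems of equations and inequations over the same group are undecidable. We also show that a finitely generated residually finite virtually solvable group has this density property only if it is virtually abelian.\\
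{\bf 2020 MSC:} 20F10, 20F70, 20E26, 03C60\\
{\bf Keywords:} Diophantine Problem, Amenable Group, Profinite Completion, Local-Global Principle
\end{abstract}

\section{Introduction}
The \emph{Diophantine problem} in a finitely generated group $G$ asks for an algorithm that decides whether a finite system of equations with coefficients in $G$ has a solution in $G$. Such algorithms exist for virtually abelian groups~\cite{Er}, free groups~\cite{Mak}, hyperbolic groups~\cite{DG} and right-angled Artin groups~\cite{DM}.

Among amenable groups the known results point to a dichotomy. A finitely generated solvable group has decidable first-order theory only if it is virtually abelian~\cite{No}. For finitely generated nilpotent groups the Diophantine problem is already undecidable outside the virtually abelian case~\cite{GMO,KP}. It is also undecidable in $\Z\wr\Z$ and in many other wreath products; see~\cite{CM,Do,KM}. Decidability for the groups $BS(1,n)$ and the lamplighter groups was announced in~\cite{KLM}, but recent papers list these cases as open~\cite{CM,GL,UW}. As far as we know, no amenable group with decidable Diophantine problem has been found other than the virtually abelian ones.

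The problem we settle here is whether a finitely generated amenable group with decidable Diophantine problem must be virtually abelian. The answer is negative, even for residually finite elementary amenable groups.

\subsection{Statements of the main results}
We write $\wh G$ for the profinite completion of $G$. All systems of equations are finite and may have coefficients.

\begin{defn}
A finitely generated residually finite group $G$ has \emph{strong approximation} if, for every system $S(x_1,\ldots,x_s)$ of equations over $G$, the set of solutions in $G^s$ is dense in the set of solutions in $\wh G^s$.
\end{defn}

In such a group a system is solvable as soon as it is solvable in every finite quotient. Coulbois and Kh\'elif~\cite{CK} showed that this local-global principle fails in free groups. Our main result is the following.

\begin{thm}\label{main:thm}
There is a group $G$, generated by an involution $a$ and an element $t$ of infinite order, with the following properties.
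\begin{enumerate}
\item $G=L\rtimes\langle t\rangle$, where $L$ is locally finite and contains a copy of every finite group. In particular $G$ is elementary amenable and is not virtually solvable.
\item $G$ is residually finite and has strong approximation.
\item The Diophantine problem in $G$ is decidable.
\end{enumerate}
\end{thm}

The theorem and the next two corollaries are proved in Section~\ref{construction:sec}.

\begin{cor}\label{ec:cor}
The group $G$ is existentially closed in $\wh G$. Every subgroup of finite index in $G$ has decidable Diophantine problem.
\end{cor}

The algorithms cited above for free and hyperbolic groups also handle inequations. In $G$ the two problems come apart.

\begin{cor}\label{ineq:cor}
Solvability of systems of equations and inequations in $G$ is undecidable, even for systems without coefficients. Thus a finitely generated group with decidable Diophantine problem can have undecidable existential theory.
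\end{cor}

Our last result shows that no solvable group can play the role of $G$ in part (2) of Theorem~\ref{main:thm}.

\begin{thm}\label{solv:thm}
A finitely generated residually finite virtually solvable group has strong approximation if and only if it is virtually abelian.
\end{thm}

We do not decide whether some solvable group that is not virtually abelian has decidable Diophantine problem. By Theorem~\ref{solv:thm}, such an example would need a different method.

\subsection{Our approach}
The group $G$ is the limit of a computable sequence of epimorphisms
$$V_0\to V_1\to V_2\to\cdots$$
between HNN extensions of finite groups. One system $S$ is treated at each stage. If $S$ has no solution in some finite quotient of the current group $V$, we keep that quotient for ever. Otherwise $S$ has a solution in $\wh V$, and we must find a quotient of $V$ in which $S$ is solvable and from which the construction can go on. This is Proposition~\ref{step:prop}, the main technical result.

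Let $\Delta$ be the group obtained by adjoining a formal solution of $S$ to $V$. The profinite solution has exponents in $\wh\Z$. We replace them by suitable integers, and a rank computation then extends derivations from a free subgroup of finite index in $V$ to a subgroup of finite index in $\Delta$. From these derivations we build a quotient of $\Delta$ that resembles a wreath product with finite simple lamps. Simplicity of the lamps forces $V$ to map \emph{onto} this quotient, so the formal solution becomes a word in the generators of $V$.

Several ingredients are borrowed. Deciding a problem by searching for both solutions and finite obstructions is McKinsey's argument~\cite{McK}. Approximation by HNN extensions goes back to Bieri and Strebel~\cite{BS}, and limits with locally finite kernel were used by Olshanskii, Osin and Sapir~\cite{OOS}. The device of placing finitely supported cocycles far apart, in Lemma~\ref{spread:lem}, comes from Howie's criterion for largeness~\cite{Ho}; see also~\cite{Bu}.

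\subsection{Organization of the paper}
Section~\ref{pre:sec} fixes notation and collects standard facts. Section~\ref{der:sec} deals with derivations, and Section~\ref{step:sec} uses them to solve one system in a quotient. The group $G$ is constructed in Section~\ref{construction:sec}. Section~\ref{solv:sec}, which depends only on Section~\ref{eq:sec}, contains the proof of Theorem~\ref{solv:thm}.

\section{Preliminaries}\label{pre:sec}

\subsection{Equations and profinite completions}\label{eq:sec}
Let $U$ be a finitely generated residually finite group, regarded as a subgroup of $\wh U$. An epimorphism $\pi:U\to P$ onto a finite group extends continuously to $\wh U$, and we denote the extension by $\pi$ as well. A tuple $\xi$ \emph{lies over} $p\in P^s$ if $\pi(\xi)=p$. We use the same phrase in any quotient of $U$ through which $\pi$ factors. Strong approximation says that, for all $S$, $\pi$ and $p$, a solution of $S$ over $p$ exists in $U$ whenever one exists in $\wh U$.

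\begin{lem}\label{basic:lem}
\begin{enumerate}
\item $S$ has a solution over $p$ in $\wh U$ if and only if it has one in $U/U_0$ for every normal subgroup $U_0\leq\ker\pi$ of finite index.
\item Strong approximation passes to subgroups of finite index.
\item A finitely presented group with strong approximation has decidable Diophantine problem.
\end{enumerate}
\end{lem}
\begin{proof}
An inverse limit of non-empty finite sets is non-empty, which gives (1). If $U_0$ has finite index in $U$, then $\wh{U_0}$ is an open subgroup of $\wh U$ and $U\cap\wh{U_0}=U_0$. This gives (2). For (3), search in parallel for a solution and for a finite quotient in which there is none.
\end{proof}

\subsection{Admissible groups}
Let $F$ be the free group on $a,t$. Put $a_i=t^{-i}at^i$ for $i\in\Z$, and define $\psi:F\to\Z$ by $\psi(a)=0$ and $\psi(t)=1$. The kernel of $\psi$ is generated by the $a_i$. A \emph{marked group} is a quotient of $F$. We keep the notation $a,t,a_i$ in every marked group, and the notation $\psi$ whenever $\psi$ factors through it. Maps between marked groups send $a$ to $a$ and $t$ to $t$.

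\begin{defn}
Let $A$ be a finite group with generators $a_0,\ldots,a_w$, and put $B=\langle a_0,\ldots,a_{w-1}\rangle$. Assume that $a_i\mapsto a_{i+1}$ extends to an isomorphism $\varphi:B\to\langle a_1,\ldots,a_w\rangle$. The HNN extension
$$V=\langle A,t\mid t^{-1}bt=\varphi(b),\ b\in B\rangle,$$
marked by $a=a_0$ and $t$, is \emph{admissible} if $B\neq A$ and no non-trivial subgroup of $A$ is normal in $V$. We call $A$ the \emph{vertex group} and $w$ the \emph{width} of $V$.
\end{defn}

For example, $(\Z/2)*\Z$ is admissible of width $0$. We use the following standard facts~\cite{LS,Se}. The group $V$ is finitely presented and virtually free, hence residually finite. Its word problem is decidable, uniformly in $A$ and $a_0,\ldots,a_w$. So admissibility is a decidable property of these data. By Britton's lemma $t$ does not normalize $A$, and therefore $\ker\psi\neq A$.

The Bass--Serre tree $\T$ of $V$ has vertex set $V/A$ and edge set $V/B$. The edge $gB$ joins $gA$ to $gtA$. We give the vertex $gA$ the \emph{height} $\psi(g)$. Each vertex has $q$ edges going up and $q$ edges going down, where $q=[A:B]\geq2$. The action of $V$ on $\T$ is faithful, since its kernel is a normal subgroup contained in $A$.

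\subsection{Derivations}
Put $\Lambda=\F_2[T,T^{-1}]$, and let $\chi:U\to\Z$ be a homomorphism. A \emph{$\chi$-derivation} is a map $d:U\to\Lambda$ such that
$$d(gh)=d(g)+T^{\chi(g)}d(h).$$
Its restriction to $\ker\chi$ is a homomorphism, and
\begin{equation}\label{conj:eq}
d(gyg^{-1})=T^{\chi(g)}d(y)\qquad(g\in U,\ y\in\ker\chi).
\end{equation}
Suppose that a finite presentation of $U$ is given. Let $J$ be the matrix of Fox derivatives~\cite{Fox}, with rows indexed by relators and columns by generators, evaluated in $\Lambda$ by $g\mapsto T^{\chi(g)}$. A column vector $u$ over $\Lambda$ is the list of values of a $\chi$-derivation on the generators if and only if $Ju=0$.

\subsection{Direct sums of simple groups}
\begin{lem}\label{hall:lem}
Let $H$ be a subgroup of a restricted direct product $\bigoplus_{x\in X}Q_x$ of finite non-abelian simple groups. Assume that the projections $H\to Q_x$ are surjective and have pairwise distinct kernels. Then $H$ is the whole product.
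\end{lem}
\begin{proof}
For finite $X$ this is P.~Hall's lemma~\cite{Ha}. So $H$ projects onto every finite subproduct. Fix $x$ and choose $y\in H$ with $y_x\neq1$. Choose $y'\in H$ such that $[y_x,y'_x]\neq1$ and $y'$ is trivial on the rest of the support of $y$. Then $[y,y']$ is a non-trivial element of $Q_x$, and its $H$-conjugates generate $Q_x$.
\end{proof}

\section{Derivations on subgroups of finite index}\label{der:sec}
The following notation is used in this section and the next. Let $V$ be an admissible group with vertex group $A$, and let $\pi:V\to P$ be an epimorphism onto a finite group. Choose a free normal subgroup $K\leq\ker\pi$ of finite index in $V$, and put
$$H=K\cap\ker\psi.$$
Then $H$ is normal in $V$ and has finite index in $\ker\psi$. We require that
\begin{equation}\label{small:eq}
\ker\psi\neq HA.
\end{equation}
To arrange this, take $g\in\ker\psi\setminus A$ and use residual finiteness to make $K$ disjoint from the finite set $gA$. Write $\psi(K)=m\Z$ with $m\geq1$. Let $\chi=\psi/m:K\to\Z$, and fix $\tau\in K$ with $\chi(\tau)=1$.

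\subsection{Separating conjugates}
\begin{lem}\label{sep:lem}
For every $v\in\ker\psi\setminus H$ there are a $\chi$-derivation $d:K\to\Lambda$ and an element $y\in H$ such that $d(vyv^{-1})\neq d(y)$.
\end{lem}
\begin{proof}
The group $H$ is torsion-free, so it acts freely on $\T$. Thus $\T$ covers the connected graph $\Gamma=H\backslash\T$, on which $V/H$ acts. Heights descend to $\Gamma$, and $t$ raises them by $1$. The number of vertices of each height is $[\ker\psi:HA]$, which is finite and at least $2$ by~\eqref{small:eq}. We call the set of edges between two consecutive heights a \emph{level}. Every level has at least $2q\geq4$ edges.

We claim that for each $i$ the subgraph on the vertices of height $>i$ is connected, and so is the subgraph on the vertices of height $\leq i$. There is an $r$ such that any two vertices of height $0$ are joined by a path within the heights $[-r,r]$. By translation the analogous statement holds at every height. Given two vertices of height $>i$, move up from both to a common height $>i+r$ and join them there. The second subgraph is treated in the same way.

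Next, $v$ moves some edge of $\Gamma$. Otherwise $v$ acts trivially on $\Gamma$, so it acts on $\T$ as a deck transformation, that is, as an element of $H$. Faithfulness would then give $v\in H$.

Let $e$ be an edge with $ve\neq e$. The edges $e$ and $ve$ lie in the same level. Choose a third edge $e'$ in this level. By the claim there is a closed path that crosses $e$ and $e'$ once each and crosses no other edge of the level. Let $z$ be this path, viewed as a $1$-chain over $\F_2$. Then $ve$ occurs in $vz$ but not in $z$.

Fix a vertex $o$ of $\T$. For $g\in V$ let $z_g$ be the $\F_2$-chain in $\Gamma$ given by the image of the geodesic from $o$ to $go$. Then $z_{gh}=z_g+gz_h$. Since $H$ acts trivially on $\Gamma$, it follows that $z_{vyv^{-1}}=vz_y$ for $y\in H$. Joining our closed path to the image of $o$ and lifting it, we find $y\in H$ with $z_y=z$.

Put $\varepsilon=ve$. For $g\in K$ define
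$$d(g)=\sum_{n\in\Z}(\text{coefficient of }\tau^n\varepsilon\text{ in }z_g)\,T^n.$$
The sum is finite. As $g$ acts on $\Gamma$ like $\tau^{\chi(g)}$, the map $d$ is a $\chi$-derivation. The constant term of $d(y)$ is $0$, and that of $d(vyv^{-1})$ is $1$.
\end{proof}

\subsection{Extending derivations}
Now let $S(x_1,\ldots,x_s)$ be a system of equations over $V$ with a solution $\xi\in\wh V^s$. Form the finitely presented group
$$\Delta=\langle V,x_1,\ldots,x_s\mid S\rangle.$$
The solution defines a homomorphism $\eta:\Delta\to\wh V$ extending the inclusion of $V$. In particular $V$ embeds in $\Delta$. The closure of $K$ in $\wh V$ is $\wh K$. Put $\Delta_0=\eta^{-1}(\wh K)$. This is a normal subgroup of finite index in $\Delta$, so it is finitely presented. Moreover
$$\Delta=V\Delta_0,\qquad V\cap\Delta_0=K.$$

\begin{lem}\label{ext:lem}
There are a homomorphism $\tilde\chi:\Delta_0\to\Z$ and a non-zero $f\in\Lambda$ such that:
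\begin{enumerate}
\item $\tilde\chi$ extends $\chi$ and is invariant under conjugation by $\Delta$;
\item for every $\chi$-derivation $d$ on $K$, the derivation $fd$ extends to a $\tilde\chi$-derivation on $\Delta_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\wh\chi:\wh K\to\wh\Z$ be the continuous extension of $\chi$. It is invariant under conjugation by $\wh V$. Put $\Omega=\wh\chi\eta(\Delta_0)$. This is a finitely generated subgroup of $\wh\Z$ containing $\Z$. Both $\wh\Z$ and $\wh\Z/\Z$ are torsion-free. Hence $\Omega=\Z\oplus\Omega'$ with $\Omega'$ free abelian, and the group ring $\F_2[\Omega]$ is an integral domain.

Choose a finite presentation of $\Delta_0$ whose generators are a basis $k_1,\ldots,k_r$ of $K$ together with further elements $z_1,\ldots,z_l$. Evaluate its Fox matrix in $\F_2[\Omega]$ by means of $\wh\chi\eta$. Write the result as $J=(J_0\mid J_1)$, where the columns of $J_0$ correspond to the $k_i$ and those of $J_1$ to the $z_j$. We claim that
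\begin{equation}\label{rank:eq}
\rk J=\rk J_1
\end{equation}
over the field of fractions of $\F_2[\Omega]$.

For $n\geq1$ let $K_n=\chi^{-1}(n\Z)$ and $K_n^*=K_n^2[K_n,K_n]$. The group $K/K_n^*$ is finite. Choose $w_j\in K$ with the same image in $K/K_n^*$ as $\eta(z_j)$. Then $\chi(w_j)\equiv\wh\chi\eta(z_j)\pmod n$, and every relator $R(k,z)$ of the presentation satisfies $R(k,w)\in K_n^*$. Each Fox derivative $\partial/\partial k_i$, evaluated in the group ring $\F_2[\Z/n]$, is a homomorphism on $K_n$. It therefore vanishes on $K_n^*$. The chain rule now gives
$$J_0+J_1D_n=0\quad\text{over }\F_2[\Z/n],\qquad\text{where }D_n=(\partial w_j/\partial k_i).$$
Let $\lambda$ be a row vector over $\F_2[\Omega]$ with $\lambda J_1=0$. Then $\lambda J_0$ vanishes over $\F_2[\Z/n]$ for every $n$. Any finite subset of $\wh\Z$ embeds in some $\Z/n$, so $\lambda J_0=0$. Thus $J$ and $J_1$ have the same left kernel, which proves~\eqref{rank:eq}.

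Choose a non-zero minor of $J_1$ of maximal size. (If $J_1=0$, take the empty minor $1$.) There is a homomorphism $\rho:\Omega\to\Z$ that is the identity on $\Z$ and is injective on the support of this minor. Indeed, we only have to avoid finitely many affine hyperplanes in $\operatorname{Hom}(\Omega',\Z)$. Put $\tilde\chi=\rho\wh\chi\eta$. Then (1) holds.

Applying $\rho$ to the entries gives matrices $J^\rho,J_0^\rho,J_1^\rho$ over $\Lambda$. The chosen minor stays non-zero, so
$$\rk J^\rho\leq\rk J=\rk J_1=\rk J_1^\rho.$$
Hence the columns of $J_0^\rho$ lie in the $\F_2(T)$-span of the columns of $J_1^\rho$. Clearing denominators, we get $fJ_0^\rho=J_1^\rho D$ for some non-zero $f\in\Lambda$ and some matrix $D$ over $\Lambda$.

Let $d$ be a $\chi$-derivation on $K$, and let $u$ be the column with entries $d(k_i)$. Since the characteristic is $2$, we have $J_0^\rho(fu)+J_1^\rho(Du)=0$. So there is a $\tilde\chi$-derivation on $\Delta_0$ with values $fu$ on the $k_i$ and $Du$ on the $z_j$. It extends $fd$.
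\end{proof}

Fix $\tilde\chi$ as in the lemma and put $N=\ker\tilde\chi$. Then $N$ is normal in $\Delta$, and
\begin{equation}\label{N:eq}
\Delta_0=N\rtimes\langle\tau\rangle,\qquad\Delta=VN,\qquad V\cap N=H.
\end{equation}
Call a homomorphism $\alpha$ on $N$ \emph{finitely supported} if, for each $y\in N$, the element $\tau^ny\tau^{-n}$ lies in $\ker\alpha$ for all but finitely many $n\in\Z$.

\begin{cor}\label{sep:cor}
For every $v\in\ker\psi\setminus H$ there are a finitely supported homomorphism $c:N\to\F_2$ and an element $y\in H$ such that $c(vyv^{-1})\neq c(y)$.
\end{cor}
\begin{proof}
Take $d$ and $y$ from Lemma~\ref{sep:lem}, and extend $fd$ to a $\tilde\chi$-derivation $\delta$. As $\Lambda$ is a domain, $\delta(vyv^{-1})\neq\delta(y)$. Choose $j$ such that these two polynomials have different coefficients at $T^j$. For $g\in N$ let $c(g)$ be the coefficient of $T^j$ in $\delta(g)$. This homomorphism is finitely supported by~\eqref{conj:eq}.
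\end{proof}

\section{Solving a system in an admissible quotient}\label{step:sec}
We keep the notation of Section~\ref{der:sec}, and fix a finite non-abelian simple group $Q$ generated by involutions.

\subsection{A homomorphism onto a simple group}
\begin{lem}\label{spread:lem}
Let $c_1,\ldots,c_k:N\to\F_2$ be finitely supported homomorphisms, let $g_1,\ldots,g_k\in Q$ be involutions, and let $Y\subseteq N$ be finite. Then there are integers $n_1,\ldots,n_k$ and a finitely supported homomorphism $\alpha:N\to Q$ such that
$$\alpha(\tau^{n_i}y\tau^{-n_i})=g_i^{c_i(y)}\qquad(y\in Y,\ 1\leq i\leq k).$$
\end{lem}
\begin{proof}
The group $\Delta_0$ has a finite presentation whose generators are $\tau$ and elements $u_j\in N$. Put $u_{j,n}=\tau^nu_j\tau^{-n}$. By the Reidemeister--Schreier theorem, $N$ has a presentation with generators $u_{j,n}$ whose relators are all the shifts, in the index $n$, of finitely many basic words. Write the elements of $Y$ as words in these generators too.

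Choose $\ell\geq1$ such that all these words involve only indices $|n|\leq\ell$, and such that $c_i(u_{j,n})=0$ whenever $|n|>\ell$. Put $n_i=5\ell i$ and $I_i=[n_i-\ell,n_i+\ell]$. The homomorphism
$$\alpha_i:N\to Q,\qquad\alpha_i(y)=g_i^{c_i(\tau^{-n_i}y\tau^{n_i})},$$
is trivial on $u_{j,n}$ unless $n\in I_i$. Define $\alpha(u_{j,n})=\alpha_i(u_{j,n})$ if $n\in I_i$, and $\alpha(u_{j,n})=1$ if $n$ lies in none of the $I_i$.

An interval of length $2\ell$ meets at most one $I_i$. So on the letters of any relator, $\alpha$ agrees with one of the homomorphisms $\alpha_i$. Therefore $\alpha$ is a homomorphism. It is trivial on all but finitely many generators, so it is finitely supported. Finally, for $y\in Y$ the word $\tau^{n_i}y\tau^{-n_i}$ involves only indices in $I_i$, which gives the stated formula.
\end{proof}

\begin{lem}\label{alpha:lem}
There is a finitely supported homomorphism $\alpha:N\to Q$ such that $\alpha(H)=Q$ and the normalizer of $H_0=H\cap\ker\alpha$ in $V$ is $H$.
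\end{lem}
\begin{proof}
Choose elements $v_1,\ldots,v_k$ of $\ker\psi\setminus H$ representing every non-trivial coset of $H$ in $\ker\psi$. Choose involutions $g_1,\ldots,g_k$ generating $Q$. Repetitions are allowed, so the two lists can be given the same length. Apply Corollary~\ref{sep:cor} to $v_i$ to get $c_i$ and $y_i\in H$, and put $y_i'=v_iy_iv_i^{-1}$. Let $\alpha$ be given by Lemma~\ref{spread:lem}, with $Y$ the set of all $y_i$ and $y_i'$.

The two elements
$$b_i=\tau^{n_i}y_i\tau^{-n_i},\qquad b_i'=\tau^{n_i}y_i'\tau^{-n_i}$$
lie in $H$. One of them is mapped by $\alpha$ to $g_i$, and the other to $1$. Hence $\alpha(H)=Q$.

The subgroup $H_0$ is normal in $H$. We have $v_i\tau^{n_i}v_i^{-1}=h\tau^{n_i}$ for some $h\in H$, so $v_ib_iv_i^{-1}=hb_i'h^{-1}$. Thus exactly one of $b_i$ and $v_ib_iv_i^{-1}$ lies in $H_0$. It follows that no element of $\ker\psi\setminus H$ normalizes $H_0$.

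Suppose that $v\in V$ normalizes $H_0$ and $\psi(v)\neq0$. Some power of $v$ lies in $H\tau^n$ with $n\neq0$, so $\tau^n$ normalizes $H_0$. For $y\in H\setminus H_0$ we then have $\alpha(\tau^{nj}y\tau^{-nj})\neq1$ for all $j$. This is impossible, as $\alpha$ is finitely supported.
\end{proof}

\subsection{A quotient in which the system is solvable}
\begin{lem}\label{W:lem}
There is a quotient $W$ of $V$ with the following properties.
\begin{enumerate}
\item $\pi$ and $\psi$ factor through $W$.
\item $S$ has a solution in $W$ lying over $\pi(\xi)$.
\item The kernel of $\psi:W\to\Z$ is infinite and locally finite, and contains a copy of $Q$.
\item $W$ has no non-trivial finite normal subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\alpha$ from Lemma~\ref{alpha:lem}. By~\eqref{N:eq} we may identify $X=V/H$ with $\Delta/N$. For $x\in X$ put
$$N_x=x(\ker\alpha)x^{-1},\qquad Q_x=N/N_x\cong Q.$$
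These do not depend on the representative of $x$. The subgroup $M=\bigcap_xN_x$ is normal in $\Delta$. Let $W=\Delta/M$.

The group $X$ is a finite union of cosets $x_0\langle\tau\rangle$, and $\alpha$ is finitely supported. So each element of $N$ lies in all but finitely many $N_x$. Hence $N/M$ embeds in $\bigoplus_{x\in X}Q_x$. By Lemma~\ref{alpha:lem}, the maps $H\to Q_x$ are surjective, and their kernels $xH_0x^{-1}$ are pairwise distinct. Lemma~\ref{hall:lem} shows that $H$ maps onto $\bigoplus_xQ_x$. Consequently
$$N/M=\bigoplus_{x\in X}Q_x,\qquad N=HM,\qquad\Delta=VM.$$
So $W$ is a quotient of $V$. The kernel $V\cap M$ lies in $H$, which gives (1).

Since $M\leq\Delta_0\leq\ker(\pi\eta)$, the images of the generators $x_1,\ldots,x_s$ of $\Delta$ form a solution of $S$ in $W$ over $\pi(\xi)$. This is (2). The kernel of $\psi$ in $W$ contains $N/M$ with finite index, which gives (3).

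Conjugation by $g\in\Delta$ carries the factor $Q_x$ to $Q_{gx}$. Let $D$ be a finite normal subgroup of $W$. A non-trivial element of $N/M$ has finite non-empty support, so it has infinitely many conjugates under powers of $\tau$. Therefore $D\cap(N/M)=1$, and $D$ centralizes $N/M$. But $X$ permutes the factors freely, so $D\leq N/M$. Thus $D=1$.
\end{proof}

It remains to replace $W$ by an admissible group.

\begin{prop}\label{step:prop}
Let $V$ be admissible, let $\pi:V\to P$ be an epimorphism onto a finite group, and let $S$ be a system over $V$ with a solution $\xi$ in $\wh V$. For every $n\geq5$ there is an admissible group $V'$ of width at least $n$ such that:
\begin{enumerate}
\item $V'$ is a marked quotient of $V$, and $\pi$ factors through $V'$;
\item $S$ has a solution in $V'$ lying over $\pi(\xi)$;
\item the vertex group of $V'$ contains a copy of $\Alt(n)$.
\end{enumerate}
\end{prop}
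\begin{proof}
Take $W$ from Lemma~\ref{W:lem} with $Q=\Alt(n)$. For $w\geq1$ let $A_w$ be the finite subgroup $\langle a_0,\ldots,a_w\rangle$ of $W$. Conjugation by $t$ gives an isomorphism $A_{w-1}\to\langle a_1,\ldots,a_w\rangle$. Let $V^{(w)}$ be the corresponding HNN extension of $A_w$. It maps onto $W$, and the map is injective on $A_w$.

If $A_w=A_{w-1}$, then $t$ normalizes this finite group. It would then contain every $a_i$, contrary to Lemma~\ref{W:lem}(3). By Lemma~\ref{W:lem}(4), no non-trivial subgroup of $A_w$ is normal in $V^{(w)}$. So $V^{(w)}$ is admissible.

A word in $a,t$ that is trivial in $W$ lies in $\ker\psi$. After conjugation by a power of $t$ it is a word in $a_0,\ldots,a_w$ for all large $w$, and then it is trivial in $V^{(w)}$. Apply this to the finitely many defining relators of $V$, and to the finitely many words obtained by substituting into $S$ a tuple of words representing the solution in $W$. For large $w$ we obtain marked maps $V\to V^{(w)}\to W\to P$, together with a solution of $S$ in $V^{(w)}$ over $\pi(\xi)$. For large $w$ the group $A_w$ also contains a conjugate of the copy of $Q$ in Lemma~\ref{W:lem}(3). Take $V'=V^{(w)}$.
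\end{proof}

\section{Construction of the group}\label{construction:sec}
A \emph{task} is a triple $(S,\pi,p)$. Here $S$ is a system in $s\geq0$ unknowns with coefficients in $F$, the map $\pi:F\to P$ is an epimorphism onto a finite group, and $p\in P^s$. Fix a computable list $(S_k,\pi_k,p_k)$, $k\geq1$, of all tasks.

We construct admissible groups $V_k$, with vertex groups $A_k$, and epimorphisms $\sigma_k:F\to\Phi_k$ onto finite groups. Start with $V_0=(\Z/2)*\Z$ and the trivial group $\Phi_0$. At stage $k\geq1$ we first check whether $\pi_k$ factors through $V_{k-1}$. If it does not, we replace the $k$-th task by the empty system with trivial $P$. We then choose $V_k$, $\sigma_k$ and a sign, subject to the following conditions.
\begin{enumerate}
\item[(a)] $V_k$ is a marked quotient of $V_{k-1}$, it has width at least $k$, and $A_k$ contains a copy of $\Alt(k+4)$.
\item[(b)] $\sigma_k$ factors through $V_k$, it is injective on $A_k$, and $\ker\sigma_k\leq\ker\sigma_{k-1}\cap\ker\pi_k$.
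\item[(c)] If the sign is $+$, a tuple of words is specified that solves $S_k$ in $V_k$ and lies over $p_k$. If the sign is $-$, then $S_k$ has no solution over $p_k$ in $\Phi_k$.
\end{enumerate}

\begin{lem}\label{stage:lem}
Every stage can be carried out, and the sequence of choices can be made computable.
\end{lem}
\begin{proof}
Put $V=V_{k-1}$. Let $\sigma$ be the quotient map of $F$ with kernel $\ker\sigma_{k-1}\cap\ker\pi_k$. It factors through $V$.

Suppose that $S_k$ has a solution $\xi$ over $p_k$ in $\wh V$. Apply Proposition~\ref{step:prop} to $V$, $\sigma$, $S_k$ and $\xi$, with $n=k+4$. Call the resulting group $V_k$, put $\sigma'=\sigma$, and choose the sign $+$.

Suppose that there is no such solution. By Lemma~\ref{basic:lem}(1), $V$ has a finite quotient $\sigma'$, with $\ker\sigma'\leq\ker\sigma$, in which $S_k$ has no solution over $p_k$. Apply Proposition~\ref{step:prop} to $V$, $\sigma'$ and the empty system, with $n=k+4$. Call the resulting group $V_k$ and choose the sign $-$.

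In both cases $\sigma'$ factors through $V_k$. As $V_k$ is residually finite, it has a finite quotient $\sigma_k$ that is injective on $A_k$ and satisfies $\ker\sigma_k\leq\ker\sigma'$. Conditions (a)--(c) now hold.

A candidate for stage $k$ is a finite object. Admissibility and conditions (a)--(c) can be checked for it, because admissible groups have explicit finite presentations and uniformly decidable word problem. We enumerate all candidates and take the first one that passes these checks. In particular we never have to decide which of the two cases above occurs.
\end{proof}

Define
$$G=F\Big/\bigcup_{k\geq0}\ker(F\to V_k).$$
By (b), each $\sigma_k$ factors through $V_j$ for all $j\geq k$. Hence each $\Phi_k$ is a quotient of $G$.

\medskip
\noindent\emph{Proof of Theorem~\ref{main:thm}.} The map $\psi$ factors through $G$, so $G=L\rtimes\langle t\rangle$ with $L=\langle a_i:i\in\Z\rangle$. Any finitely many of the $a_i$ lie in a conjugate of the image of some $A_k$, because the widths tend to infinity. Thus $L$ is locally finite. By (b) each $A_k$ embeds in $L$, and so $L$ contains every finite group. In particular $a\neq1$, while $a^2=1$ already in $V_0$. This proves (1).

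Let $(S,\pi,p)$ be a task such that $\pi$ factors through $G$, and let $k$ be its position in the list. Then $\pi$ factors through $V_{k-1}$, so the task was not replaced. If the sign at stage $k$ is $+$, then $S$ has a solution over $p$ in $V_k$, and hence in $G$. If the sign is $-$, then $S$ has no solution over $p$ in the finite quotient $\Phi_k$ of $G$. It then has none in $G$ and none in $\wh G$.

Apply this to the system $g=1$ without unknowns, where $g$ is a word that is non-trivial in $G$. The sign must be $-$, so $g$ survives in a finite quotient. Thus $G$ is residually finite. The same alternative, applied to arbitrary tasks, gives strong approximation. This proves (2).

To decide whether $S$ has a solution over $p$ in $G$, find the task in the list, run the construction up to that stage, and read off the sign. Taking $P$ trivial gives (3).\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{ec:cor}.} Finitely many inequations define an open subset of $\wh G^s$. By strong approximation, a system of equations and inequations over $G$ that is solvable in $\wh G$ is solvable in $G$.

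Let $G_0$ have finite index in $G$, and fix a finite quotient $\pi$ of $G$ with $\ker\pi\leq G_0$. A system has a solution in $G_0$ if and only if it has a solution in $G$ over one of the finitely many $p\in\pi(G_0)^s$. We have just seen that this is decidable.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{ineq:cor}.} The group $G$ is residually finite and contains every finite group. So a system of equations and inequations without coefficients is solvable in $G$ if and only if it is solvable in some finite group. An algorithm for this question would decide the universal theory of the class of finite groups. That theory is undecidable by Slobodskoi's theorem~\cite{Sl}.\qed

\begin{rem}
The group $G$ is not finitely presented. Otherwise it would equal some $V_k$, and $V_k$ contains a non-abelian free subgroup. We do not know whether a finitely presented amenable group with decidable Diophantine problem must be virtually abelian.
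\end{rem}

\section{The virtually solvable case}\label{solv:sec}
We use the following known results.
\begin{enumerate}
\item[(F1)] A finitely generated nilpotent group that is not virtually abelian has undecidable Diophantine problem. It interprets the ring of integers of a number field by equations~\cite{GMO}, and $\Z$ is Diophantine in every such ring~\cite{KP}.
\item[(F2)] A finitely generated solvable group that is not virtually nilpotent has a subgroup of finite index which maps to the affine group of a field with an image that is not virtually nilpotent~\cite{Br,Gr}.
\item[(F3)] The derived subgroup of a topologically finitely generated profinite group is closed~\cite{NS}.
\item[(F4)] Let $R$ be a finitely generated integral domain. Its integral closure is finitely generated as a ring, and its unit group $R^*$ is finitely generated. In characteristic zero there are only finitely many $u\in R^*$ with $1-u\in R^*$~\cite{La}.
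\end{enumerate}

\begin{lem}\label{unit:lem}
Let $R$ be a finitely generated integrally closed domain, let $E=\{u\in R^*:1-u\in R^*\}$, and let $\nu:R^*\to\Z$ be a homomorphism. Then there are a prime $p$ and a finite set $D\subseteq\Z$ such that $\nu(E)\subseteq\{dp^i:d\in D,\ i\geq0\}$.
\end{lem}
\begin{proof}
In characteristic zero $E$ is finite. Suppose that the characteristic is $p$. If $u\in E$ is a $p$-th power in the field of fractions, then its $p$-th root lies in $E$. As $R^*$ is finitely generated, every $u\in E$ of infinite order has the form $u_0^{p^i}$, where $u_0\in E$ is not a $p$-th power in the field of fractions. The differential $\mathrm du_0$ of such an element is non-zero.

The homomorphism $x\mapsto\mathrm dx/x$ on $R^*$ kills $p$-th powers, so it has finite image. Its values at $u_0$ and $1-u_0$ are $\mathrm du_0/u_0$ and $\mathrm du_0/(u_0-1)$, and these determine $u_0$. So there are only finitely many $u_0$. Elements of finite order are killed by $\nu$, and the lemma follows.
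\end{proof}

\noindent\emph{Proof of Theorem~\ref{solv:thm}.} Let $U$ be virtually abelian, let $\xi$ be a solution of $S$ in $\wh U$, and let $\pi$ be a finite quotient of $U$. Choose a free abelian normal subgroup $U_0\leq\ker\pi$ of finite index. Write $\xi_i=g_i\zeta_i$ with $g_i\in U$ and $\zeta_i\in\wh{U_0}$. With the $g_i$ fixed, $S$ becomes a linear system with integer coefficients in the coordinates of the $\zeta_i$. It is solvable over $\wh\Z$, so by the Smith normal form it is solvable over $\Z$. This gives a solution in $U$ over $\pi(\xi)$.

Conversely, let $U$ be virtually solvable with strong approximation. By Lemma~\ref{basic:lem}(2) we may pass to subgroups of finite index. If $U$ is virtually nilpotent, then it is virtually abelian by Lemma~\ref{basic:lem}(3) and (F1).

Suppose that $U$ is not virtually nilpotent. By (F2) we may assume that $U$ acts on a field by affine maps, with an image that is not virtually nilpotent. Let $\mu(g)$ be the multiplier of $g\in U$. There is $g\in U$ such that $\lambda=\mu(g)$ has infinite order, and there is a commutator $h\in U$ that acts as a non-trivial translation. After a change of origin, $g$ acts as $\omega\mapsto\lambda\omega$ and $h$ acts as $\omega\mapsto\omega+b$ with $b\neq0$.

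Choose a finitely generated integrally closed domain $R$ that contains the coefficients of all the affine maps in the image of $U$, and in which $(\lambda-1)b$ is a unit. Choose $\nu:R^*\to\Z$ with $e=\nu(\lambda)\neq0$. Let $E$, $p$ and $D$ be as in Lemma~\ref{unit:lem}.

Let $n$ be a unit of $\wh\Z$. In $\wh U$ put $x=g^n$ and $y=(xh)^{n^{-1}}$. Then $y$ and $g$ have the same image in every finite abelian quotient. By (F3), $yg^{-1}$ is a product of some number $k$ of commutators. So the system
\begin{equation}\label{sys:eq}
[x,g]=1,\qquad[y,xh]=1,\qquad y=[z_1,z_1']\cdots[z_k,z_k']\,g
\end{equation}
has a solution in $\wh U$ with $x=g^n$. By strong approximation, for every $r\geq1$ it has a solution in $U$ with $\nu(\mu(x))\equiv en\pmod r$.

In such a solution $x$ commutes with $g$, so it acts as $\omega\mapsto u\omega$ for some $u\in R^*$. The element $y$ acts as $\omega\mapsto\lambda\omega+c$ for some $c\in R$. The second equation of~\eqref{sys:eq} gives
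$$(u-1)c=(\lambda-1)bu.$$
The right-hand side is a unit, so $u\in E$.

As $n$ varies, we see that $\nu(E)$ contains at least $\phi(r)/|e|$ residues modulo $r$, where $\phi$ is Euler's function. Take $r=p^j-1$. By Lemma~\ref{unit:lem}, $\nu(E)$ contains at most $j|D|$ residues modulo $r$. Since $\phi(r)\geq\sqrt{r/2}$, this is a contradiction for large $j$.\qed

\begin{thebibliography}{99}

\bibitem{BS} R. Bieri and R. Strebel, Almost finitely presented soluble groups, Comment. Math. Helv. 53 (1978) 258--278.

\bibitem{Br} E. Breuillard, On uniform exponential growth for solvable groups, Pure Appl. Math. Q. 3 (2007) 949--967.

\bibitem{Bu} J. O. Button, Large groups of deficiency 1, Israel J. Math. 167 (2008) 111--140.

\bibitem{CM} M. Catli and A. Myasnikov, The Diophantine problem in wreath products of groups, arXiv:2610.22719.

\bibitem{CK} T. Coulbois and A. Kh\'elif, Equations in free groups are not finitely approximable, Proc. Amer. Math. Soc. 127 (1999) 963--965.

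\bibitem{DG} F. Dahmani and V. Guirardel, Foliations for solving equations in groups: free, virtually free, and hyperbolic groups, J. Topol. 3 (2010) 343--404.

\bibitem{DM} V. Diekert and A. Muscholl, Solvability of equations in graph groups is decidable, Internat. J. Algebra Comput. 16 (2006) 1047--1069.

\bibitem{Do} R. Dong, Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups, arXiv:2406.08480.

\bibitem{Er} Yu. L. Ershov, Elementary theories of groups, Dokl. Akad. Nauk SSSR 203 (1972) 1240--1243.

\bibitem{Fox} R. H. Fox, Free differential calculus I, Ann. of Math. 57 (1953) 547--560.

\bibitem{GMO} A. Garreta, A. Miasnikov and D. Ovchinnikov, Diophantine problems in solvable groups, Bull. Math. Sci. 10 (2020) 2050005.

\bibitem{GL} R. D. Gray and A. Levine, Undecidable Diophantine problems in generalisations of one-relator groups, arXiv:2605.30535.

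\bibitem{Gr} J. R. J. Groves, Soluble groups with every proper quotient polycyclic, Illinois J. Math. 22 (1978) 90--95.

\bibitem{Ha} P. Hall, The Eulerian functions of a group, Quart. J. Math. 7 (1936) 134--151.

\bibitem{Ho} J. Howie, Free subgroups in groups of small deficiency, J. Group Theory 1 (1998) 95--112.

\bibitem{KLM} O. Kharlampovich, L. L\'opez and A. Miasnikov, Diophantine problem in some metabelian groups, arXiv:1903.10068.

\bibitem{KM} O. Kharlampovich and A. Miasnikov, The Diophantine problem in iterated wreath products of free abelian groups is undecidable, arXiv:2502.09442.

\bibitem{KP} P. Koymans and C. Pagano, Hilbert's tenth problem via additive combinatorics, arXiv:2412.01768.

\bibitem{La} S. Lang, Fundamentals of Diophantine Geometry, Springer, 1983.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, Combinatorial Group Theory, Springer, 1977.

\bibitem{Mak} G. S. Makanin, Equations in a free group, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982) 1199--1273.

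\bibitem{McK} J. C. C. McKinsey, The decision problem for some classes of sentences without quantifiers, J. Symbolic Logic 8 (1943) 61--76.

\bibitem{NS} N. Nikolov and D. Segal, On finitely generated profinite groups, I: strong completeness and uniform bounds, Ann. of Math. 165 (2007) 171--238.

\bibitem{No} G. A. Noskov, The elementary theory of a finitely generated almost solvable group, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983) 498--517.

\bibitem{OOS} A. Yu. Olshanskii, D. V. Osin and M. V. Sapir, Lacunary hyperbolic groups, Geom. Topol. 13 (2009) 2051--2140.

\bibitem{Se} J.-P. Serre, Trees, Springer, 1980.

\bibitem{Sl} A. M. Slobodskoi, Undecidability of the universal theory of finite groups, Algebra i Logika 20 (1981) 207--230.

\bibitem{UW} A. Ushakov and Y. Wang, One-variable equations over the lamplighter group, arXiv:2601.12112.

\end{thebibliography}
\end{document}
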